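\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\sM}{\mathfrak{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bos}{\mathrm{bos}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremalpha}{Theorem}
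\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Supersymmetric curves via branched covers]{Moduli and periods of supersymmetric curves via branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Codogni and Viviani proved that supersymmetric curves of genus $g\geq 2$ form a smooth separated Deligne--Mumford complex superstack, whose coarse superspace is an ordinary non-reduced complex space. We give a short proof, modelled on Riemann's count of moduli. A supersymmetric curve is mapped to the ordinary projective line, and the moduli are read off at the ramification points. The argument rests on two local lemmas and on the acyclicity of two line bundles on an ordinary curve. In the resulting charts, the differential of the period map is a residue computation.
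\end{abstract}

\maketitle

\section{Introduction}

A supersymmetric (susy) curve is a compact complex supermanifold of dimension $1|1$ carrying a non-integrable odd distribution. Such curves are the worldsheets of superstring theory. Over an ordinary base they are the same thing as spin curves, so the difficulty in constructing their moduli superstack $\sM_g$ lies in the odd parameters of the base.

The first part of this paper gives a new proof of the main theorem of Codogni and Viviani \cite[Theorem B]{CV} on $\sM_g$ and its coarse superspace. The second part, on which the first does not depend, applies the same construction to their theorem on periods.

Section \ref{sec:prel} fixes the terminology and lists the classical results that we quote, all of which concern ordinary complex spaces. In Section \ref{sec:susy} we write down explicit families of susy curves and prove that they have a unique lifting property (Theorem \ref{T:lift}). In Section \ref{sec:moduli} we deduce the following statement. Here $\cS_g=\cS_g^+\sqcup\cS_g^-$ is the stack of even and odd spin curves, and $S_g=S_g^+\sqcup S_g^-$ is its coarse space.

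\begin{theoremalpha}[= Theorems \ref{T:stack}, \ref{T:coarse} and Proposition \ref{P:nonred}]\label{T:A}
Let $g\geq 2$.
\begin{enumerate}[(1)]
\item $\sM_g$ is a Deligne--Mumford complex superstack. It is separated and smooth of dimension $3g-3|2g-2$, and $(\sM_g)_{\bos}=\cS_g$. It has two connected components $\sM_g^{\pm}$, and $(\sM_g^\pm)_{\bos}=\cS_g^\pm$.
\item $\sM_g$ has a coarse superspace $\MM_g$. This is an ordinary complex space, and it is the coarse space of the bosonic quotient $\sM_g/\Gamma$ as well. It is separated and non-reduced, $(\MM_g)_{\red}=S_g$, and it has two connected components $\MM_g^\pm$, with reductions $S_g^\pm$.
\end{enumerate}
\end{theoremalpha}

We also find that each of the spaces $\MM_g^\pm$ is non-reduced, with the single exception of $\MM_2^-$.

The idea is to map a susy curve to the \emph{ordinary} line $\PP^1$, with large degree $d$ and simple ramification. Where the map is unramified, it determines superconformal coordinates up to a sign. At each of the $2g-2+2d$ ramification points it has a normal form $c+w^2+2\xi\psi$, with one even invariant $c$ and one odd invariant $\xi$. The map itself depends on $2d+1-g|2d$ parameters. We spend these on freezing as many invariants, and the remaining $3g-3|2g-2$ invariants are coordinates on $\sM_g$. The freezing can be done in exactly one way, because a torsor under an acyclic sheaf has exactly one section.

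Let us compare this with the existing proofs. The one in \cite{CV} uses the Kuranishi families of LeBrun--Rothstein \cite{LR} and Vaintrob \cite{Va}, openness of versality, and a pluricanonical embedding to represent the isomorphism functor. For the coarse space it uses a bicategory of fractions and the Keel--Mori theorem. The constructions of algebraic superspaces in \cite{DHS,BH} also go through local deformation theory in the manner of \cite{LR}. Felder--Kazhdan--Polishchuk \cite{FKP1} and Moosavian--Zhou \cite{MZ} use deformation theory together with Hilbert superschemes. Ott verifies a super version of Artin's criteria in \cite{Ott1}, and obtains Kuranishi families from the superstack in \cite{Ott2}. Peng \cite{Pe} proves a Keel--Mori theorem for algebraic superstacks. Several of these works give algebraicity or a compactification, which we do not address. For Theorem \ref{T:A} we need none of these tools. We also do without superconformal vector fields, Kodaira--Spencer maps and coherent cohomology on superspaces.

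Several ingredients have a history. The formula of Lemma \ref{L:coord}, and the idea of placing odd moduli at the critical points of an even function, come from the light-cone formulation of the superstring \cite{Be,ADP}. The regluing \eqref{E:glue} is the delta-function gravitino of the physics literature. Related gluings appear in \cite[Section 2]{FKP2} and \cite{Bet} and, in genus two, in \cite{WY}. Starting from the moduli of spin curves and extending through nilpotent thickenings is the strategy of \cite{LR} and \cite{FKP1}, which are the closest precedents for Theorem \ref{T:lift}. The passage from there to a stack has an analogue in derived geometry \cite[Appendix C]{TV}. What we add is the use of a map to $\PP^1$ to reduce the lifting property to one acyclic torsor.

In Section \ref{sec:period} we turn to the period map $P\colon\sM_g^+\dashrightarrow\cN_g$, whose target parametrizes principally polarized abelian varieties with a symmetric theta divisor. We recover \cite[Theorem C]{CV}.

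\begin{theoremalpha}[= Proposition \ref{P:cot} and Theorem \ref{T:period}]\label{T:B}
Let $(C,L)$ be a spin curve with $h^0(L)=0$. There is a canonical identification
\[
T_{(C,L)}(\sM_g^+/\Gamma)=H^2(C\times C,L^{-1}\boxtimes L^{-1}(-\Delta))^+
\]
under which the differential of $P/\Gamma$, with values in $H^2(C\times C,\cO)^+=\Sym^2H^1(C,\cO)$, is induced by multiplication by the Szeg\H{o} kernel. This differential is surjective.
\end{theoremalpha}

In \cite{CV} the tangent space is identified following Donagi--Witten \cite{DW}, and the differential is obtained from a formula of D'Hoker--Phong \cite{DP}, \cite[Section 8.3]{Wi}. An approach through Massey products is given in \cite{FKP2}. Here we derive both the identification and the formula by residues, with our own normalizations.

\section{Complex superspaces and superstacks}\label{sec:prel}

This section collects definitions, which are those of \cite{CV}, and the classical results used later.

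\subsection{Terminology}
A \emph{complex superspace} $S$ is locally the zero locus of finitely many homogeneous functions on an open subset of $\CC^{p|q}$. Its odd functions generate a locally nilpotent ideal $\n_S$. Changing their sign defines an involution $\Gamma$ of $S$. The ordinary complex spaces
\[
S_{\bos}=(|S|,\cO_S/\n_S),\qquad S/\Gamma=(|S|,\cO_{S,0})
\]
are its \emph{bosonic truncation} and \emph{bosonic quotient}. A morphism is \emph{\'etale} if it is a local isomorphism, and \emph{smooth} if it is locally a projection $S\times\CC^{p|q}\to S$. The words proper, separated and surjective refer to the underlying continuous map. We use freely the inverse function theorem, the flatness of smooth morphisms, and the fact that a morphism to $\CC^{p|q}$ is a list of $p$ even and $q$ odd functions.

A \emph{thickening} is a closed embedding $S'\subset S$ whose ideal $J=J_0\oplus J_1$ is locally nilpotent. It is \emph{small} if $J^2=\n_SJ=0$. In that case $J_0$ and $J_1$ are coherent sheaves on $S'_{\bos}$. The ideals $J(J+\n_S)^k$ show that every thickening is locally a finite composition of small ones.

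A \emph{superstack} $\cM$ is a stack in groupoids over complex superspaces, for the \'etale topology. Its restriction to ordinary spaces is $\cM_{\bos}$. It is \emph{Deligne--Mumford} (DM) if its diagonal is representable and separated and there is an \'etale surjection $U_0\to\cM$ from a complex superspace. It is then \emph{separated} if the diagonal is proper, and \emph{smooth of dimension $p|q$} if $U_0$ is. Put $U_1=U_0\times_{\cM}U_0$. The projections $U_1\rightrightarrows U_0$ are local isomorphisms, so $U_1/\Gamma\rightrightarrows U_0/\Gamma$ is again an \'etale groupoid. Its stack is $\cM/\Gamma$. A \emph{coarse superspace} is a morphism from $\cM$ to a complex superspace which is initial among such morphisms and bijective on isomorphism classes of $\CC$-points.

\subsection{Classical results}
A \emph{spin curve} is a family of compact connected Riemann surfaces $C\to B$, with a line bundle $L$ and an isomorphism $L^2\cong K$. Here $K$ is the relative canonical bundle. Throughout, the genus $g$ is at least $2$. As in \cite{CV}, we take the moduli of spin curves as known.

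\begin{fact}[\cite{At,Co,Ja}]\label{F:spin}
A spin structure extends along every small deformation of its curve. Spin curves form a separated DM complex stack $\cS_g$ with two connected components $\cS_g^\pm$. Its coarse space $S_g$ is separated, with connected components $S_g^\pm$.
\end{fact}

We call a sheaf \emph{acyclic} if all its cohomology groups vanish, including $H^0$.

\begin{fact}\label{F:cl}
\begin{enumerate}[(i)]
\item \label{F:hur} (Riemann, Hurwitz; see \cite{Fu}.) A compact Riemann surface has maps to $\PP^1$ of arbitrarily large degree with simple ramification and distinct finite branch values. Moving the branch values in small discs gives a holomorphic family of such covers.
\item \label{F:gra} (Grauert; see \cite[Chapter III]{BS}.) Let $E$ be a line bundle on a family of compact Riemann surfaces $\pi\colon C\to B$ over a complex space. The set of $b$ for which $E|_{C_b}$ is acyclic is open. If it is all of $B$, then $R^i\pi_*(E\otimes\pi^*M)=0$ for all $i$ and all coherent $M$; hence $E\otimes\pi^*M$ is acyclic.
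\item \label{F:et} (See \cite{Gr}.) A morphism of complex spaces with the unique lifting property for thickenings induces isomorphisms of completed local rings, and is therefore \'etale.
\item \label{F:car} (Cartan \cite{Ca}.) If a finite group $G$ acts on a Hausdorff complex space $W$, then $(|W|/G,\cO_W^G)$ is a complex space.
\end{enumerate}
\end{fact}

In \eqref{F:car} the space may be non-reduced. That case follows by embedding $W$ locally in a representation of the stabilizer, since taking invariants is exact.

\section{Susy curves}\label{sec:susy}

In this section we prove the two local lemmas, construct the charts, and establish their lifting property.

\subsection{Superconformal coordinates}

\begin{definition}
A \emph{susy curve} is a proper smooth morphism $X\to S$ of relative dimension $1|1$, with connected fibres, together with a subbundle $\cD\subset T_{X/S}$. We require that $\cD$ be locally generated by an odd vector field $D$ such that $D^2,D$ is a basis of $T_{X/S}$. A \emph{morphism} $(F,f)\colon X/S\to Y/T$ is a cartesian square preserving $\cD$. The susy curves of genus $g$ form a category $\sM_g$, fibered in groupoids over complex superspaces.
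\end{definition}

Relative coordinates $(z,\theta)$ are \emph{superconformal} if $\partial_\theta+\theta\partial_z$ generates $\cD$. Since $D=(D\theta)\partial_\theta+(Dz)\partial_z$, this is equivalent to
\begin{equation}\label{E:sc}
Dz=\theta\,D\theta .
\end{equation}
An even function $z$ is \emph{unramified} at $x\in X$ if it restricts to a local coordinate on the Riemann surface through $x$, that is, if $D^2z$ is a unit at $x$.

\begin{lemma}\label{L:coord}
If $z$ is unramified at $x$, there are exactly two odd germs $\theta$ such that $(z,\theta)$ are superconformal coordinates at $x$, namely
\[
\theta=\pm\, Dz/\sqrt{D^2z}.
\]
Hence, along a thickening of the base, every even lift of the first member of a pair of superconformal coordinates belongs to a unique superconformal lift of the pair.
\end{lemma}

\begin{proof}
Put $u=(D^2z)^{-1/2}$ and $\theta=uDz$. Then $D\theta=u^{-1}+(Du)(Dz)$ is a unit, and \eqref{E:sc} holds because $(Dz)^2=0$. The Jacobian matrix of $(z,\theta)$ in the basis $D^2,D$ has units on the diagonal and odd entries elsewhere. So $(z,\theta)$ are coordinates.

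Conversely, let $(z,\theta)$ be superconformal and put $h=D\theta$. Then $Dz=h\theta$ and $D^2z=h^2+(Dh)\theta$. Thus $\sqrt{D^2z}\equiv\pm h$ modulo $\theta$, and $Dz/\sqrt{D^2z}=\pm\theta$.
\end{proof}

\begin{corollary}\label{C:spin}
$(\sM_g)_{\bos}=\cS_g$, and $\Gamma$ acts on a spin curve as $-1$ on $L$.
\end{corollary}

\begin{proof}
Over an ordinary base we have $\cO_X=\cO_C\oplus L$, where $C=X/\Gamma$ is a family of Riemann surfaces and $L=\cO_{X,1}$ is a line bundle on it. A change of coordinates has the form $(z,\theta)\mapsto(k(z),h(z)\theta)$. By \eqref{E:sc} it is superconformal if and only if $h^2=\partial_zk$. So giving $\cD$ is the same as giving an isomorphism $L^2\cong K$, by the rule $\theta\otimes\theta\mapsto dz$ in superconformal coordinates. The same computation identifies the morphisms.
\end{proof}

We write $C_L$ for the susy curve of a spin curve $(C,L)$.

\subsection{Ramification points}
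Let $X\to S$ be a susy curve, and let $x\in X$ lie over $s\in S$.

\begin{definition}
A \emph{normal form} of an even germ $\varphi\in\cO_{X,x}$ is an expression
\[
\varphi=c+w^2+2\xi\psi ,
\]
where $(w,\psi)$ are superconformal coordinates with $w(x)=0$, and $c,\xi\in\cO_{S,s}$ are respectively even and odd. We call $(c,\xi)$ its \emph{critical data}.
\end{definition}

\begin{lemma}\label{L:morse}
Let $S'\subset S$ be a small thickening with ideal $J$. Every normal form of $\varphi$ over $S'$ lifts uniquely to a normal form of $\varphi$. If we add to $\varphi$ an even element $\alpha(w)+2\beta(w)\psi$ of $J\cO_{X,x}$, the critical data of the lift change by $(\alpha(0),\beta(0))$.
\end{lemma}

\begin{proof}
Lift $c$, $\xi$ and $w$ arbitrarily. The lift of $\psi$ is then determined, by Lemma \ref{L:coord}. If the lifts are changed by $\delta c\in J_0$, $\delta\xi\in J_1$ and $\delta w\in(J\cO_{X,x})_0$, then $c+w^2+2\xi\psi$ changes by
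\begin{equation}\label{E:var}
\delta c+2\,\delta\xi\,\psi+2w\,\delta w .
\end{equation}
Indeed $J^2=0$, and $\xi\,\delta\psi\in\n_SJ\cO_{X,x}=0$. Now
\[
\cO_{X,x}=\cO_{S,s}\oplus\cO_{S,s}\psi\oplus w\cO_{X,x}
\]
as $\cO_{S,s}$-modules, and $w$ is not a zero divisor. So every even element of $J\cO_{X,x}$ has the form \eqref{E:var} in exactly one way. Applying this to $\varphi-(c+w^2+2\xi\psi)$ gives the first claim, and applying it to $\alpha+2\beta\psi$ gives the second.
\end{proof}

\subsection{Hurwitz families}\label{S:hurwitz}
Fix a spin curve $(C,L)$ over a point. Choose a map $\phi\colon C\to\PP^1$ of degree $d\geq g$ as in Fact \ref{F:cl}\eqref{F:hur}. Let $R=\sum p_a$ be its ramification divisor and put $b_a=\phi(p_a)$.

Let $E$ be $K^{-1}$ or $L^{-1}$. Then $\deg E<0$ and $\deg E(R)\geq 2d>2g-2$. So $H^0(E)=0$, and the coboundary map
\[
\textstyle\bigoplus_aE(p_a)|_{p_a}\longrightarrow H^1(E)
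\]
is surjective. Select summands whose sum maps isomorphically onto $H^1(E)$. This gives two subdivisors $R_0,R_1\leq R$, possibly overlapping, such that
\begin{equation}\label{E:acyclic}
K^{-1}(R_0)\ \text{ and }\ L^{-1}(R_1)\ \text{ are acyclic.}
\end{equation}
By Riemann--Roch their degrees are $3g-3$ and $2g-2$.

Take an even variable $t_a$ for each $p_a\in R_0$ and an odd variable $\eta_a$ for each $p_a\in R_1$. For all other indices put $t_a=0$, respectively $\eta_a=0$. These variables are the coordinates of
\[
U=V\times\CC^{0|2g-2},
\]
where $V\subset\CC^{3g-3}$ is a small polydisc around $0$. Moving the branch values to $b_a+t_a$ gives a family $\cC\to V$ with a map to $\PP^1$, and the spin structure extends to it. We keep the letters $\phi$, $L$, $p_a$, $R$, $R_i$ for this family and its pull-backs. After shrinking $V$, condition \eqref{E:acyclic} holds on every fibre. Near the section $p_a$, the susy curve $\cC_L$ has superconformal coordinates $(z_a,\theta_a)$ with $\phi=b_a+t_a+z_a^2$.

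Now remove the loci $z_a=0$ from $\cC_L\times_VU$. In their place glue discs with coordinates $(w_a,\psi_a)$, where
\begin{equation}\label{E:glue}
w_a=z_a+\theta_a\eta_a/z_a,\qquad \psi_a=\theta_a+\eta_a/z_a .
\end{equation}
This leaves the topological space unchanged. For $D=\partial_{\theta_a}+\theta_a\partial_{z_a}$ we have $Dw_a=\psi_a=\psi_aD\psi_a$, so the gluing is superconformal. We obtain a susy curve $\cX\to U$ with central fibre $C_L$, which we call a \emph{Hurwitz family}. Since $w_a^2+2\eta_a\psi_a=z_a^2$, the map $\phi$ extends to a morphism $\phi\colon\cX\to\PP^1$, with normal forms
\begin{equation}\label{E:nf}
\phi=(b_a+t_a)+w_a^2+2\eta_a\psi_a .
\end{equation}

\begin{theorem}[Unique lifting]\label{T:lift}
Let $\cX\to U$ be a Hurwitz family, $X\to S$ a susy curve and $S'\subset S$ a thickening, and put $X'=X\times_SS'$. Every morphism $(F',f')\colon X'/S'\to\cX/U$ extends uniquely to a morphism $(F,f)\colon X/S\to\cX/U$.
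\end{theorem}

\begin{proof}
Since the statement includes uniqueness, it is local on $S$. So we may assume that the thickening is small, with ideal $J$.

Put $\varphi'=\phi\circ F'\colon X'\to\PP^1$. Pulling back \eqref{E:nf} gives a normal form of $\varphi'$ at each of its ramification points. By Lemma \ref{L:morse}, any extension $\varphi$ of $\varphi'$ to an open subset of $X$ inherits normal forms. Write $(c_a,\xi_a)$ for their critical data along $p_a$. Call $\varphi$ \emph{admissible} if
\[
c_a=b_a\ \text{ for } p_a\notin R_0,\qquad \xi_a=0\ \text{ for } p_a\notin R_1 .
\]

\emph{Step 1: $(F,f)\mapsto\phi\circ F$ is a bijection from the extensions of $(F',f')$ to the admissible maps $X\to\PP^1$.}
If $(F,f)$ is an extension, the normal forms of $\phi\circ F$ are the pull-backs of \eqref{E:nf}. Hence
\begin{equation}\label{E:f}
c_a=b_a+f^*t_a,\qquad \xi_a=f^*\eta_a ,
\end{equation}
and $\phi\circ F$ is admissible.

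Conversely, let $\varphi\colon X\to\PP^1$ be admissible. By uniqueness, the germs $c_a$ and $\xi_a$ glue to functions on $S$. Exactly one morphism $f\colon S\to U$ satisfies \eqref{E:f}, and it extends $f'$. We claim that at each $x\in X$ exactly one germ of a morphism $F$ over $f$ extends $F'$ and satisfies $\phi\circ F=\varphi$. A germ of a morphism over $f$ is given by the superconformal coordinates at $x$ to which it pulls back chosen ones at $F'(x)$.

If $x$ is not a ramification point, choose on $\cX$ the even coordinate $y\circ\phi$, with $y$ a local coordinate on $\PP^1$. The condition $\phi\circ F=\varphi$ says that it pulls back to $y\circ\varphi$, and Lemma \ref{L:coord} supplies a unique odd coordinate. If $x$ lies on $p_a$, choose $(w_a,\psi_a)$. By \eqref{E:f} and Lemma \ref{L:morse}, the condition says that they pull back to the coordinates in the normal form of $\varphi$. This proves the claim. Being unique, the germs glue to a morphism $F$.

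\emph{Step 2: there is exactly one admissible map $X\to\PP^1$.}
Over $B=S'_{\bos}$, the susy curve $X$ is given by a spin curve $\pi\colon C_B\to B$, which $F'$ identifies with a pull-back of $\cC\to V$. By flatness $J\cO_X=\pi^*J\otimes(\cO_{C_B}\oplus L)$, and the even part of this sheaf is $\pi^*J_0\oplus(L\otimes\pi^*J_1)$.

Extensions of $\varphi'$ exist locally, since an even function can be lifted. As $J^2=0$, they form a torsor under $\phi^*T_{\PP^1}\otimes(J\cO_X)_0$. On $C_B$ we have $\phi^*T_{\PP^1}=K^{-1}(R)$, so this sheaf is
\[
\bigl(K^{-1}(R)\otimes\pi^*J_0\bigr)\oplus\bigl(L^{-1}(R)\otimes\pi^*J_1\bigr).
\]
By Lemma \ref{L:morse}, a section changes $c_a$ and $\xi_a$ by the values along $p_a$ of its first and second component. The admissibility conditions already hold modulo $J$. Hence admissible extensions exist locally, and they form a torsor under the subsheaf
\[
\bigl(K^{-1}(R_0)\otimes\pi^*J_0\bigr)\oplus\bigl(L^{-1}(R_1)\otimes\pi^*J_1\bigr).
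\]
This subsheaf is acyclic, by \eqref{E:acyclic} and Fact \ref{F:cl}\eqref{F:gra}. The torsor has a global section because $H^1=0$, and only one because $H^0=0$.
\end{proof}

\section{The moduli superstack and its coarse superspace}\label{sec:moduli}

We now deduce Theorem \ref{T:A}. The lifting property gives both the atlas and the representability of the diagonal.

\begin{theorem}\label{T:stack}
$\sM_g$ is a separated DM complex superstack, smooth of dimension $3g-3|2g-2$, with bosonic truncation $\cS_g$. It has two connected components, with bosonic truncations $\cS_g^+$ and $\cS_g^-$.
\end{theorem}

\begin{proof}
An \'etale surjection has local sections, so \'etale descent amounts to gluing along open covers. Susy curves and their morphisms glue, so $\sM_g$ is a superstack. Its truncation is $\cS_g$ by Corollary \ref{C:spin}.

We show that the map $U\to\sM_g$ given by a Hurwitz family is representable and \'etale. Let $S\to\sM_g$ correspond to a susy curve $X$. Over a given $T\to S$, the points of $U\times_{\sM_g}S$ are the morphisms $X_T/T\to\cX/U$. On ordinary spaces $T$ this functor is represented by $Y_0=V\times_{\cS_g}S_{\bos}$, which is a complex space by Fact \ref{F:spin}. The projection $p\colon Y_0\to S_{\bos}$ is \'etale, by Theorem \ref{T:lift} and Fact \ref{F:cl}\eqref{F:et}. Hence $Y=(|Y_0|,p^{-1}\cO_S)$ is a complex superspace, \'etale over $S$. For every complex superspace $T$ over $S$ we have natural bijections
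\[
\operatorname{Hom}_S(T,Y)=\operatorname{Hom}_{S_{\bos}}(T_{\bos},Y_0)
=\operatorname{Hom}_{\sM_g}(X_{T_{\bos}},\cX)=\operatorname{Hom}_{\sM_g}(X_T,\cX).
\]
The first holds because both sets consist of the continuous lifts $|T|\to|Y_0|$. The last is Theorem \ref{T:lift}. Thus $Y=U\times_{\sM_g}S$.

Let $U_0$ be a disjoint union of bases of Hurwitz families in which every spin curve occurs, and put $V_0=(U_0)_{\bos}$. Then $U_0\to\sM_g$ is representable, \'etale and surjective, and $U_0$ is smooth of dimension $3g-3|2g-2$. In particular $U_1=U_0\times_{\sM_g}U_0$ is a complex superspace, with truncation $V_0\times_{\cS_g}V_0$. The map $U_1\to U_0\times U_0$ is proper and separated, because these conditions are topological and $\cS_g$ is separated.

Any morphism $S\to\sM_g\times\sM_g$ lifts locally on $S$ to $U_0\times U_0$. There the pull-back of the diagonal is $S\times_{U_0\times U_0}U_1$. These local pieces represent restrictions of one sheaf, so they glue. Hence the diagonal is representable, proper and separated.

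Finally, the open substacks of $\sM_g$ and those of $\cS_g$ both correspond to the invariant open subsets of $|U_0|=|V_0|$. So their connected components correspond.
\end{proof}

As observed in \cite{CV}, the coarse superspace is even because $\Gamma$ acts on every susy curve. We use this observation to construct it directly.

\begin{theorem}\label{T:coarse}
There is an ordinary complex space $\MM_g$ which is both the coarse superspace of $\sM_g$ and the coarse space of $\sM_g/\Gamma$. Its reduction is $S_g$. Hence it is separated and has two connected components $\MM_g^\pm$, with reductions $S_g^\pm$.
\end{theorem}

\begin{proof}
Let $\pr_1,\pr_2\colon U_1\rightrightarrows U_0$ be the groupoid of any \'etale atlas. Define $\MM_g$ as its quotient ringed space. This is the orbit space, with the sheaf of functions $h$ on $U_0$ such that $\pr_1^*h=\pr_2^*h$. Its points are the isomorphism classes of susy curves over $\CC$. A morphism from $\sM_g$ to a complex superspace $Z$ is the same as an invariant morphism $U_0\to Z$, and this factors uniquely through $\MM_g$. So $\MM_g$ is the coarse superspace, provided that it is a complex superspace.

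Let $x\in U_0$. Its automorphism group $G$ is compact and discrete, hence finite. Each $\gamma\in G$ lies on a unique germ $s_\gamma$ of a section of $\pr_1$. The maps $\pr_2\circ s_\gamma$ define an action of $G$ on the germ $(U_0,x)$, and so on arbitrarily small neighbourhoods $W$ of $x$. Since $(\pr_1,\pr_2)$ is separated, the sections $s_\gamma$ are disjoint over a small $W$. Since it is closed, they contain all the arrows between points of a small $W$. The groupoid therefore restricts to $G\times W\rightrightarrows W$, and $(|W|/G,\cO_W^G)$ is an open subspace of $\MM_g$.

For any susy curve $X\to S$, the pair $(\Gamma_X,\Gamma_S)$ is a morphism in $\sM_g$. For the curve over $U_0$ it gives a section $s$ of $\pr_1$ with $\pr_2\circ s=\Gamma$. Hence every invariant function is even. It follows that $\MM_g$ is locally $(W/\Gamma)/G$, which is a complex space by Fact \ref{F:cl}\eqref{F:car}. It also follows that $\MM_g$ is the quotient of $U_1/\Gamma\rightrightarrows U_0/\Gamma$, and so the coarse space of $\sM_g/\Gamma$.

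In the same way, $S_g$ is the quotient of $(U_1)_{\bos}\rightrightarrows(U_0)_{\bos}$, and it is locally $W_{\bos}/G$. The map $\cO_W^G\to\cO_{W_{\bos}}^G$ is surjective, by averaging. Its kernel $\n_W^G$ is nilpotent and its target is reduced. Thus $(\MM_g)_{\red}=S_g$, and the rest follows from Fact \ref{F:spin}.
\end{proof}

It remains to see which nilpotents survive in the quotient.

\begin{proposition}\label{P:nonred}
The space $\MM_g^+$ is non-reduced for all $g\geq 2$. The space $\MM_g^-$ is non-reduced if and only if $g\geq 3$.
\end{proposition}

\begin{proof}
We compute $\n_W^G$ at the centre of a Hurwitz family. If $g\geq3$, choose $C$ without nontrivial automorphisms, and $L$ of either parity. Then $G=\{1,\Gamma\}$, and a product of two distinct odd coordinates is a nonzero invariant nilpotent.

If $g=2$, take for $\phi$ the hyperelliptic map. After renumbering, $L$ has a meromorphic section $\lambda$ with divisor $p_1+p_2-p_3$ in the even case, and $p_1$ in the odd case. We can take $R_1=p_1+p_4$ and $R_1=p_2+p_3$ respectively, since $\cO(p_i+p_j-p_k)$ is acyclic for distinct $i,j,k$.

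The hyperelliptic involution lifts to an automorphism $\sigma$ of the spin curve over $V$ (compare \cite{CN}). It acts by $(z_a,\theta_a)\mapsto(-z_a,\epsilon_a\theta_a)$ with $\epsilon_a^2=-1$. By \eqref{E:glue}, it extends to $\cX/U$ by $t_a\mapsto t_a$ and $\eta_a\mapsto\epsilon_a^{-1}\eta_a$. The section $\lambda$ is an eigenvector of $\sigma$, so $(-1)^{\operatorname{ord}_{p_a}\lambda}\epsilon_a$ does not depend on $a$.

In the even case this gives $\epsilon_1\epsilon_4=1$. For general $C$ the group $G$ is generated by $\sigma$, so $\eta_1\eta_4$ is invariant. In the odd case $\epsilon_2\epsilon_3=-1$. Then $\sigma$ changes the sign of every even nilpotent $h(t)\eta_2\eta_3$, so $\n_W^G=0$ for every $C$.
\end{proof}

This completes the proof of Theorem \ref{T:A}.

\section{Periods of susy curves}\label{sec:period}

In this section we prove Theorem \ref{T:B} by computing at the centre $C_L$ of a Hurwitz family.

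\subsection{The cotangent space of the bosonic quotient}
Let $\m$ be the maximal ideal of $\cO_{U,0}$ and $\m_0$ its even part. Put
\[
\Lambda=\cO_{U,0}/\m_0\m=\CC\oplus\Lambda_1\oplus\Lambda_2 .
\]
Here $\Lambda_1$ is spanned by the $\eta_a$. The summand $\Lambda_2=\m_0/\m_0^2$ is the cotangent space of $\sM_g/\Gamma$ at $C_L$. It has a basis consisting of the coordinates $t_a$ and the products $\eta_a\eta_b$, $a<b$, of odd coordinates.

Near $p_a$ we use superconformal coordinates $(z,\theta)$ on $C_L$ with $\phi=b_a+z^2$. All values at $p_a$ are taken in these coordinates. Over $\Lambda$ and away from $R$, the map $\phi$ identifies $\cX$ with the constant family, by Lemma \ref{L:coord}. By \eqref{E:glue}, the disc at $p_a$ is attached by
\begin{equation}\label{E:g}
w=z+\theta\beta+v,\qquad \psi\equiv\theta+\beta \pmod{\Lambda_2},
\end{equation}
where $\beta=\eta_a/z$ and $v=-t_a/(2z)$.

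Let $H$ be the space of sections $\Phi$ of $L^3\boxtimes L^3(\Delta)$ on $C\times C$ such that $\Phi(y,x)=-\Phi(x,y)$. With the sign conventions of \cite{DW,CV}, it is the Serre dual of $H^2(L^{-1}\boxtimes L^{-1}(-\Delta))^+$. The polar part of $\Phi$ along the diagonal $\Delta$ is $q(y)/(x-y)$, for a quadratic differential $q$. Since $H^1(L^3\boxtimes L^3)=0$, the map $\Phi\mapsto q$ gives an exact sequence
\begin{equation}\label{E:H}
0\to\textstyle\bigwedge^2H^0(L^3)\to H\to H^0(K^2)\to0 .
\end{equation}

\begin{proposition}\label{P:cot}
The map
\[
e\colon H\to\Lambda_2,\qquad e(\Phi)=\sum_{a\neq b}\Phi(p_a,p_b)\,\eta_a\eta_b-\frac12\sum_aq(p_a)\,t_a ,
\]
is an isomorphism, and it does not depend on the choice of the Hurwitz family.
\end{proposition}

\begin{proof}
By \eqref{E:acyclic} and Serre duality, $H^0(K^2(-R_0))=H^0(L^3(-R_1))=0$. Suppose that $e(\Phi)=0$. Then $q$ vanishes on $R_0$, so $q=0$. Thus $\Phi$ is holomorphic and vanishes on $R_1\times R_1$, so $\Phi=0$. By \eqref{E:H} the two spaces have the same dimension, so $e$ is bijective.

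By Theorem \ref{T:stack} and its proof, two Hurwitz families centred at $C_L$ are canonically isomorphic near their centres. So it suffices to express $e(\Phi)$ as an invariant of a deformation over $\Lambda$.

By Lemma \ref{L:coord}, the local automorphisms of the constant family over $\Lambda$ which are trivial on $C_L$ are the transformations \eqref{E:g}, with $\beta$ a section of $L^{-1}\otimes\Lambda_1$ and $v$ a section of $K^{-1}\otimes\Lambda_2$. Applying $\gamma_1=(\beta_1,v_1)$ and then $\gamma_2=(\beta_2,v_2)$ gives
\[
\gamma_1\gamma_2=(\beta_1+\beta_2,\ v_1+v_2+\beta_1\beta_2).
\]
For such transformations on punctured discs around a finite set $Z\subset C$, put
\[
\langle\beta_1,\beta_2\rangle=\Res_x\Res_y\Phi(x,y)\beta_1(x)\beta_2(y),\qquad
\chi(\beta,v)=\langle\beta,\beta\rangle+\Res(qv).
\]
Residues are summed over $Z$, and the $y$-contours lie inside the $x$-contours. Exchanging the contours crosses the pole of $\Phi$, which gives $\langle\beta_1,\beta_2\rangle-\langle\beta_2,\beta_1\rangle=\Res(q\beta_1\beta_2)$. Therefore
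\[
\chi(\gamma_1\gamma_2)=\chi(\gamma_1)+\chi(\gamma_2)+2\langle\beta_1,\beta_2\rangle .
\]
If $\gamma_1$ extends to $C\setminus Z$, then $\langle\beta_1,\cdot\,\rangle$ and $\chi(\gamma_1)$ vanish by the residue theorem. If $\gamma_2$ extends to the discs, then $\langle\,\cdot,\beta_2\rangle$ and $\chi(\gamma_2)$ vanish. So the value of $\chi$ on the gluing data of a deformation is unaffected by changing the trivializations, or by adding points to $Z$ with trivial gluing. For the gluing data of $\cX$ this value is $e(\Phi)$.
\end{proof}

\subsection{The infinitesimal period map}
Assume now that $h^0(L)=0$. The \emph{Szeg\H{o} kernel} $S_L$ is the unique section of $L\boxtimes L(\Delta)$ with polar part $1/(x-y)$. It exists because $L\boxtimes L$ is acyclic, and uniqueness gives $S_L(y,x)=-S_L(x,y)$.

We recall the definition of the period map; see \cite[Section 8]{Wi}. A section of the Berezinian is locally $Dh\,[dz|d\theta]$, where the function $h$ is determined up to a function on the base. Its periods are the additive monodromies of $h$. Fix a symplectic homology basis $A_j,B_j$. There are unique sections $\widehat\omega_k$ with $A_j$-periods $\delta_{jk}$, and on the central fibre they correspond to the normalized differentials $\omega_k$ of $C$. Their $B_j$-periods $\tau_{jk}$ are even functions on $U$. As $\cN_g$ is \'etale over the moduli of principally polarized abelian varieties, the $\tau_{jk}$ with $j\leq k$ express $P/\Gamma$ in local coordinates.

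We identify the cotangent space of $\cN_g$ with $\Sym^2H^0(K)$ so that $-d\tau_{jk}/2\pi i$ corresponds to $\omega_j\odot\omega_k=\frac12(\omega_j\boxtimes\omega_k+\omega_k\boxtimes\omega_j)$.

\begin{theorem}\label{T:period}
The codifferential of $P/\Gamma$ at $C_L$ is the multiplication map $S_L\colon\Sym^2H^0(K)\to H$. Dually, the differential is induced by $S_L\colon L^{-1}\boxtimes L^{-1}(-\Delta)\to\cO$, and it is surjective.
\end{theorem}

\begin{proof}
Work over $\Lambda$, and let $h$ be a multivalued even primitive of $\widehat\omega_k$. Away from $R$ write $h=f+\theta\lambda$. Then $df$ is a differential congruent to $\omega_k$ modulo $\Lambda_2$, and $\lambda$ is a section of $L\otimes\Lambda_1$. On the disc at $p_a$ write $h=u(w)+\psi\mu(w)$, with $u$ and $\mu$ holomorphic. Substituting \eqref{E:g} gives
\[
\lambda=\mu+\frac{\eta_a}{z}\,u',\qquad f=u+\frac{\eta_a}{z}\,\mu-\frac{t_a}{2z}\,u' .
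\]
The first equation prescribes the poles of $\lambda$. As $h^0(L)=0$, it forces
\[
\lambda=\sum_bS_L(\,\cdot\,,p_b)\,\omega_k(p_b)\,\eta_b .
\]
It also gives $\eta_a\mu=\eta_a\lambda$. By the second equation, $f$ then has polar part $r_a/z$ at $p_a$, where
\[
r_a=\sum_{b\neq a}S_L(p_a,p_b)\,\omega_k(p_b)\,\eta_a\eta_b-\frac12\,\omega_k(p_a)\,t_a .
\]
The differential $df-\omega_k$ is of the second kind and has zero $A$-periods. Riemann's bilinear relation gives its $B_j$-period:
\[
\tau_{jk}-\tau_{jk}(0)=-2\pi i\sum_a\omega_j(p_a)\,r_a=-2\pi i\;e\bigl(S_L\cdot(\omega_j\odot\omega_k)\bigr)\quad\text{in }\Lambda_2 .
\]
This is the first claim, and the second follows by Serre duality on $C\times C$. Multiplication by the nonzero section $S_L$ is injective on global sections, so its transpose is surjective.
\end{proof}

\end{document}
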